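\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16.5cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\diver}{div}

\title[Couette flow destabilized by transport noise]{Vanishing transport noise
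destabilizes Couette flow in the 3D Navier--Stokes and Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that three-dimensional Couette flow is destabilized by Stratonovich
transport noise that leaves the flow unchanged, conserves the energy of
perturbations and vanishes with the viscosity $\nu$. Without stratification,
a generic homogeneous horizontal noise with a fixed power-law spectrum has an
explicit critical amplitude $K_c\nu$, below which the flow is stable. From
there up to amplitude $\nu^{6/7}$, every linear perturbation other than a
parallel shear grows exponentially almost surely, and arbitrarily small
nonlinear perturbations leave a fixed neighbourhood of the flow with high
probability. At every Richardson number, a spanwise shear noise of amplitude
$O(\sqrt\nu)$ gives almost-sure linear instability. This order is optimal
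above the Miles--Howard value $1/4$. The proof combines Wiener chaos
estimates with anti-concentration to turn growth of moments into growth of
paths.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
This paper concerns the effect of weak random advection on Couette flow in
$\Omega=\T_x\times\R_y\times\T_z$, where $\T=\R/2\pi\Z$. The deterministic
flow is linearly stable at every Reynolds number. We ask whether this
stability survives a small transport noise, and how small the noise must be.

We use the componentwise transport model of Zhang~\cite{Zhang}, which is
based on the formulation of M\'emin~\cite{Memin}. The background velocity is
$ye_x$ and the background buoyancy is $\beta^2y$, so $\beta^2$ is the
Richardson number. Let $W^j$ be independent real Brownian motions. We call a
sequence of vector fields $\sigma_j$ \emph{admissible} if
\[
 \nabla\cdot\sigma_j=0,\qquad \sigma_j\cdot e_y=0,\qquad
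 \sup_\Omega\sum_j|\sigma_j|^2\le1 .
\]
Since the fields are horizontal, transport by
$\rho\sum_j\sigma_j\circ\dd W^j$ leaves the background unchanged. We call
$\rho\ge0$ the amplitude of the noise. With $\cP$ the Leray projection, the
perturbation $U=(u,\theta)$ solves
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
 \dd u+\cP\big[y\partial_xu+u^2e_x+u\cdot\nabla u+\beta\theta e_y\big]\dd t
   +\rho\sum_j\cP(\sigma_j\cdot\nabla u)\circ\dd W^j&=\nu\Delta u\,\dd t,\\
 \dd\theta+\big[y\partial_x\theta+u\cdot\nabla\theta-\beta u^2\big]\dd t
   +\rho\sum_j\sigma_j\cdot\nabla\theta\circ\dd W^j&=\nu\Delta\theta\,\dd t,
\end{aligned}\right.
\end{equation}
with $\nabla\cdot u=0$. When $\beta=0$ we set $\theta=0$ and obtain the
Navier--Stokes equations. Initial data are deterministic and
divergence-free. We write $S_t$ for the solution operator of the
linearization of \eqref{eq:model} at $U=0$.

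The noise does not force $U$, and it does not appear in the energy balance.
Nevertheless, we prove that it makes $U=0$ unstable. It returns a small part
of each amplified disturbance to a configuration that the shear can amplify
again.

\subsection{Related literature}\leavevmode\par

\texttt{(I) Deterministic thresholds.}
For $\beta=0$, Bedrossian et al.~\cite{BGM} proved stability for Sobolev
perturbations of size $\nu^{3/2}$, and Wei and Zhang~\cite{WZ} reached the
size $\nu$. For $\beta>1/2$, the range of the criterion of
Miles~\cite{Miles} and Howard~\cite{Howard}, Coti Zelati et
al.~\cite{CZDZW} obtained the size $\nu^{11/12}$. On $\T\times\R^2$, Chen and
Zhang~\cite{CZ} obtained $\nu^{2/3}$ up to logarithms.

\texttt{(II) Stabilization by transport noise.}
Transport noise enhances the dissipation of scalars~\cite{GY,LTZ,CZHV} and
of two-dimensional flows~\cite{Luo}, and it improves the control of
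vorticity in three dimensions~\cite{FL}. The work closest to ours
is~\cite{Zhang}. It treats \eqref{eq:model} with $\beta>1/2$ and the single
affine field $ye_z$, and proves stability with high probability at size
$\nu^{5/6}$ when the random shear rate is a small multiple of $\nu^{1/6}$.
We use its amplitude variables, its wave symmetrizer (see
also~\cite{BCD,CZDZW}) and its device of switching off the nonlinearity at a
stopping time.

\texttt{(III) Instability and Lyapunov exponents.}
Trefethen et al.~\cite{TTRD} observed numerically that a perturbation of norm
$O(\nu^2)$ can destabilize the linearized Couette operator. Elperin et
al.~\cite{EKR} and Farrell and Ioannou~\cite{FI12} argued, using closure
approximations, that fluctuations can feed streaks back into rolls. The
destabilization of non-normal flows by random modulation is discussed
in~\cite{FI99}. Our mechanisms are close to these physical ideas.
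Rigorous almost-sure results of this kind are known for finite-dimensional
systems~\cite{CZH,BBPS}. In infinite dimensions, Hairer and
Rosati~\cite{HR} and Hairer et al.~\cite{HPRY} used nondegenerate noise to
return mass from high to low frequencies, and so bounded Lyapunov exponents
from below. We use a power-law spectrum for the same purpose. We know of no
earlier proof that energy-conserving transport noise makes Couette flow
unstable.

\subsection{Main results}
Frequencies are denoted by $\xi=(k,\eta,\ell)$ or $p=(p_1,p_2,p_3)$, and
integrals over $\Z\times\R\times\Z$ include the sums. We set
$\xi_H=(k,\ell)$, $h=|\xi_H|$ and $r=|\xi|$. The $x,z$ average of $f$ is
$\overline f$, and $\widetilde f=f-\overline f$. A noise is
\emph{homogeneous} if
\begin{equation}\label{eq:cov}
 \sum_j\sigma_j(\mathbf x)\otimes\sigma_j(\mathbf x')
 =\int a_p\otimes a_p\,e^{ip\cdot(\mathbf x-\mathbf x')}\mu(\dd p),
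\end{equation}
where $\mu$ is an even probability measure and $a_p$ is a horizontal unit
vector orthogonal to $p$.

For the first theorem, fix $s\ge4$ and take $\mu=q(p)\dd p$, where $q$
vanishes on $\{p_H=0\}$ and, for some $C_0$,
\begin{equation}\label{eq:q}
 C_0^{-1}\av p^{-2s}\le q(p)\le C_0\av p^{-2s},\qquad
 a_p=\frac{(p_3,0,-p_1)}{|p_H|}\qquad(p_H\ne0).
\end{equation}
For $\xi=(0,\eta,\ell)$ with $\ell\ne0$, define
\begin{equation}\label{eq:chi}
 \chi(\xi)=\frac{\ell^3}{2r^2}\int
 \frac{p_1^3(\eta p_3-\ell p_2)}{|p_H|^2|\xi+p|^2}\,q(p)\dd p .
\end{equation}
With $\xi$ ranging over these frequencies, put
\[
 \Lambda(K)=\sup_\xi\Big(K\sqrt{\chi_+(\xi)}-r^2\Big),\qquad
 K_c=\inf_\xi\frac{r^2}{\sqrt{\chi_+(\xi)}} .
\]
By Lemma~\ref{lem:coupling}, $K_c>0$, and $K_c<\infty$ whenever
\begin{equation}\label{eq:generic}
 \int\frac{p_1^3p_3}{|p_H|^2}\,q(p)\dd p\ne0 .
\end{equation}
Thus $K_c$ is finite for all spectra outside one hyperplane. Finally, let
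$m=s+1$ and, for $\overline f=0$, let $\|f\|_*=\|r^{-m}\widehat f\|_{L^2}$.

\begin{theorem}\label{thm:NS}
Let $\beta=0$, let $q$ satisfy \eqref{eq:q} with $K_c<\infty$, and let
$\eps\in(0,1)$. There are $\nu_0,C>0$, depending only on $q$ and $\eps$, such
that the following statements hold for $0<\nu\le\nu_0$ and $\rho=K\nu$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=6pt]
\item \textup{\texttt{Stability below the critical amplitude.}}
If $0\le K\le(1-\eps)K_c$, then
\[
 \E\|S_t\widetilde u_\ini\|_{L^2}^2
 \le\nu^{-C}e^{-\eps\nu t/2}\|u_\ini\|_{L^2}^2 .
\]
For each $\delta>0$, the probability that the solution of \eqref{eq:model}
is global and satisfies $\sup_t\|u(t)\|_{H^1}\le\delta$ tends to one as
$\|u_\ini\|_{H^1}\to0$.

\item \textup{\texttt{Almost-sure linear instability.}}
If $(1+\eps)K_c\le K\le\nu^{-1/7}$, then $\lambda=\nu\Lambda(K)$ lies in
$[\rho/C,C\rho]$. For every $u_\ini\in L^2$ with $\widetilde u_\ini\ne0$,
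almost surely,
\[
 (1-\eps)\lambda\le\liminf_{t\to\infty}\frac{\log\|S_tu_\ini\|_{L^2}}t
 \le\limsup_{t\to\infty}\frac{\log\|S_tu_\ini\|_{L^2}}t\le(1+\eps)\lambda .
\]

\item \textup{\texttt{Nonlinear instability.}}
Let $K$ be as in \textup{(ii)}, let $\zeta\in(0,1)$, and put
$\delta=\nu^{C\log(2/\zeta)}$. If $u_\ini\in H^1$ and
\begin{equation}\label{eq:data}
 0<\|u_\ini\|_{L^2}^2\le\delta\|\widetilde u_\ini\|_* ,
\end{equation}
then the maximal strong solution of \eqref{eq:model}, with lifetime
$\tau_*$, satisfies
\[
 \Prob\Big(\sup_{t<\tau_*}\|u(t)\|_{L^2}\ge\delta\ \text{ or }\
 \sup_{t<\tau_*}\|u(t)\|_{H^1}=\infty\Big)\ge1-\zeta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:data} holds for all sufficiently small nonzero multiples
of any datum with $\widetilde u_\ini\ne0$. The transition threshold, which is
at least of order $\nu$ without noise~\cite{WZ}, is therefore zero. This
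happens while the eddy viscosity $\rho^2$ is only of order $\nu^2$. Data with
$\widetilde u_\ini=0$ must be excluded, since they evolve by the heat
equation.
\end{remark}

The second theorem allows arbitrary stratification. As in~\cite{Zhang}, the
noise is a spanwise shear, but its profile is periodic. Let
$q_n=c\av n^{-8}$ with $\sum_{n\in\Z}q_n=1$. For $L\ge1$ and $n\ge1$, set
\begin{equation}\label{eq:shear}
 \sigma_0=\sqrt{q_0}\,e_z,\qquad
 \sigma_n=\sqrt{2q_n}\cos(nLy)\,e_z,\qquad
 \sigma_{-n}=\sqrt{2q_n}\sin(nLy)\,e_z .
\end{equation}

\begin{theorem}\label{thm:B}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=6pt]
\item \textup{\texttt{Instability at every Richardson number.}}
There are absolute constants $K_1,L_0$ with the following property. Let
$\beta>0$ and $L\ge L_0\max\{1,1/\beta\}$, and take the noise
\eqref{eq:shear} with $\rho=K_1L^{-3/2}$. For every $0\le\nu\le L^{-3}$ and
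every $U_\ini\in L^2$ outside a proper closed subspace,
\[
 \liminf_{t\to\infty}\frac1t\log\|S_tU_\ini\|_{L^2}\ge\frac1L
 \qquad\text{almost surely}.
\]
With other constants, the same holds for $\beta=0$ and $L\ge L_0$.

\item \textup{\texttt{Optimality of the amplitude.}}
Let $\beta>1/2$. There are $c_\beta,C_\beta>0$ such that, for every
admissible noise, $0<\nu\le1$ and $\rho\le c_\beta\sqrt\nu$,
\[
 \E\sup_{t\ge0}e^{\nu t/4}\|S_t\widetilde U_\ini\|_{L^2}^2
 \le C_\beta\nu^{-1}\|U_\ini\|_{L^2}^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $L=\nu^{-1/3}$ gives instability at $\rho=K_1\sqrt\nu$. For
$\beta>1/2$, the smallest destabilizing amplitude is thus of exact order
$\sqrt\nu$. The shear rate of this noise is of order $\rho L=K_1\nu^{1/6}$,
the same power at which the affine noise of~\cite{Zhang} is stabilizing. For
fixed large $L$, part (i) gives one noise, arbitrarily small together with
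its gradient, that destabilizes the flow for all $\beta\ge1/2$ and all small
$\nu$, at a rate independent of both.
\end{remark}

\begin{remark}
Theorem~\ref{thm:B} is a linear statement, and Theorem~\ref{thm:NS}(iii)
does not describe the solution after it reaches size $\delta$. For the noise
\eqref{eq:q} and $\nu^{6/7}\le\rho\le c$, estimate \eqref{eq:eig} still
gives solutions with exponentially growing mean. We do not prove almost-sure
growth in that range.
\end{remark}

\subsection{Difficulties and main ideas of the proof}
Growth of moments does not imply growth of paths, since moments may be
carried by rare events. Over an infinite time, the noise can also cancel
the growing component and leave a remainder at high frequency, where decay
is arbitrarily fast. We therefore need an expansion estimate that is uniform
over all initial states.

\texttt{Step 1 (Frequency paths).}
The second moment of the $d$th Wiener chaos of $S_tU$ is an integral over
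paths in frequency space, which drift with the shear and jump $d$ times
(Lemma~\ref{lem:paths}). The integrand is nonnegative, so any family of
paths gives a lower bound.

\texttt{Step 2 (From moments to paths).}
Suppose that finitely many chaoses carry the second moment at a time $T$.
The Carbery--Wright inequality then shows that $S_TU$ is large with high
probability. On most of this event the solution cannot have become very
small before $T$, because it could not have recovered. Hence its logarithmic
norm dominates a biased random walk (Proposition~\ref{prop:as}).

\texttt{Step 3 (Closing the lift-up cycle).}
For $\beta=0$, the shear turns rolls into streaks at rate one. The two
Leray projections in the It\^o correction turn streaks into rolls at rate
$\rho^2$. The resulting growth rate is of order $\rho$, and it beats viscosity
when $\rho>K_c\nu$. Two jumps carry any state into the unstable band, with
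efficiency $r^{-2m}$. An upper bound holds with exactly the same weight,
which makes Step 2 uniform in the norm $\|\cdot\|_*$.

\texttt{Step 4 (The nonlinear term).}
In this weak norm the nonlinearity is bounded by the energy. The energy is
in turn bounded by the history of the weak norm. The random walk comparison
therefore persists until the solution reaches a fixed size.

\texttt{Step 5 (Closing the Orr cycle).}
Stratification removes lift-up, but a wave still gains energy like $1/r$ as
its vertical frequency approaches zero. The noise \eqref{eq:shear} scatters
part of that energy back to frequency $L$. The gain per cycle contains the
large factor $\log(L/h)$, and Step 2 applies again.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the solution theory and the path formula,
and Section~\ref{sec:criterion} the instability criterion.
Sections~\ref{sec:linear} and~\ref{sec:nonlinear} prove the linear and
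nonlinear parts of Theorem~\ref{thm:NS}. Section~\ref{sec:strat} proves
Theorem~\ref{thm:B}.

\section{Projected horizontal transport and chaos expansions}\label{sec:prelim}

\subsection{Solutions and the energy balance}
We let $\cP$ act as the identity on $\theta$, write $\|\cdot\|$ for the $L^2$
norm of a field, and set $N_j=\cP(\sigma_j\cdot\nabla)$. These operators are
skew-symmetric on divergence-free fields, and
$\sum_j\|N_jU\|^2\le\|\nabla_HU\|^2$, where
$\nabla_H=(\partial_x,\partial_z)$. They annihilate horizontal averages and
take values in fields of zero average. If $\mathcal L$ is the deterministic
linearized operator, the It\^o form of \eqref{eq:model} is
\begin{equation}\label{eq:ito}
 \dd U=\Big(\mathcal L+\frac{\rho^2}2\sum_jN_j^2\Big)U\dd t
 -\rho\sum_jN_jU\dd W^j+F\dd t,\qquad F=-\cP(u\cdot\nabla U).
\end{equation}
In the linear equation, $\overline U$ solves the heat equation and decouples
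from $\widetilde U$.

We recall the standard solution theory. Conjugation by the unitary group
generated by $\cP(y\partial_x)$ removes the unbounded coefficient. This group
is bounded on every Sobolev space, locally uniformly in
time~\cite[Section~2]{Zhang}. Since
$\av{\sum_jN_j^2U,U}+\sum_j\|N_jU\|^2=0$, the conjugated equation is coercive
for $\nu>0$. For a given adapted $F$ that is locally square integrable with
values in $L^2$, the variational theory~\cite[Chapter~4]{LR} gives a unique
solution in $C_tL^2\cap L^2_tH^1$. By linearity and uniqueness,
\begin{equation}\label{eq:duhamel}
 U(t)=S_{\tau,t}U(\tau)+\int_\tau^tS_{t',t}F(t')\dd t'
\end{equation}
after any bounded stopping time $\tau$. Here $S_{\tau,\tau+t}$ is a copy of
$S_t$ independent of $\cF_\tau$. The noise \eqref{eq:shear} preserves
$(k,\ell)$ and is bounded on each such mode, so for this noise $S_t$ is also
defined when $\nu=0$.

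In the setting of Theorem~\ref{thm:NS}, $\sum_j|\nabla\sigma_j|^2$ is bounded
and $\rho^2\ll\nu$. The noise contributes at most
$C\rho^2\|\nabla u\|_{H^1}^2$ to the drift of $\|\nabla u\|^2$, so coercivity
also holds at the level of $H^1$. The estimate
$\|u\cdot\nabla u'\|\le C\|u\|_{H^1}\|u'\|_{H^{3/2}}$ is subcritical. The
usual truncation argument (see~\cite{LR,AV}) gives a unique maximal strong
solution, locally in $C_tH^1\cap L^2_tH^2$. Its lifetime is
$\tau_*=\lim_{M\to\infty}\tau^M$, where $\tau^M$ is the first time that
$\|u\|_{H^1}\ge M$.

For both the linear and the nonlinear equation, It\^o's formula gives
\begin{equation}\label{eq:energy}
 \frac{\dd}{\dd t}\|U\|^2+2\nu\|\nabla U\|^2=-2\int_\Omega u^1u^2
 \le\|\widetilde U\|^2 ,
\end{equation}
where we used $\overline{u^2}=0$. From now on, all frequencies have
$r\ge h\ge1$.

\subsection{Characteristics and polarization}
Put $\xi_t=(k,\eta-kt,\ell)$ and $r_t=|\xi_t|$. Direct computation gives
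\begin{equation}\label{eq:char}
 r\le(1+t)r_t,\qquad
 \int_0^tr_{t'}^2\dd t'\ge\max\Big\{\frac{r^2t}4,\frac{k^2t^3}{12}\Big\}.
\end{equation}
Write $\widehat u=ve_g+be_v$ in the orthonormal basis
$e_g=(-k\eta,h^2,-\ell\eta)/(hr)$, $e_v=(\ell,0,-k)/h$ of $\xi^\perp$. For
$\nu=\rho=0$, the linear equations along $\xi_t$ are
\begin{equation}\label{eq:amp}
 \dot v=\frac{k\eta_t}{r_t^2}v-\frac{\beta h}{r_t}\widehat\theta,\qquad
 \dot{\widehat\theta}=\frac{\beta h}{r_t}v,\qquad
 \dot b=-\frac\ell{r_t}v,\qquad \eta_t=\eta-kt .
\end{equation}
Let $\Phi_t(\xi)$ be the propagator of \eqref{eq:amp}.

\begin{lemma}\label{lem:kelvin}
\textup{(a)} If $\beta=0$ and $k\ne0$, then $r_tv$ is constant and
$|\Phi_t(\xi)|\le C\min\{r,1+t\}$.

\textup{(b)} If $\beta>0$ and $|k|/(2\beta h)\le c_1<1$, then
$b+\ell\widehat\theta/(\beta h)$ is constant. Moreover,
$r_t(|v|^2+|\widehat\theta|^2)$ is comparable to its initial value, with
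constants depending only on $c_1$.
\end{lemma}

\begin{proof}
In (a), $v(t)=v(0)r/r_t$ and $r/r_t\le\min\{r,1+t\}$. Also
\[
 |b(t)-b(0)|=|v(0)|\,|\ell|r\int_0^tr_{t'}^{-2}\dd t'\le\frac{\pi r}{|k|}|v(0)| .
\]
If $r\le2|k|t$, this is at most $2\pi t|v(0)|$. Otherwise $r_{t'}\ge r/2$ on
$[0,t]$, and the middle expression is at most $4t|v(0)|$.

In (b), the first claim is immediate. Let $c(t)=k\eta_t/(2\beta hr_t)$ and
$\mathcal E=r_t(|v|^2+|\widehat\theta|^2
-2c\operatorname{Re}(\bar v\widehat\theta))$. Then \eqref{eq:amp} gives
$\dot{\mathcal E}=-2\dot c\,r_t\operatorname{Re}(\bar v\widehat\theta)$. Since
$|c|\le c_1$, we have $|\dot{\mathcal E}|\le|\dot c|\mathcal E/(1-c_1)$. The
function $c$ is monotone, so $\int|\dot c|\le2$.
\end{proof}

\subsection{A path formula for second moments}
Let the noise be homogeneous, and let $\cP_\xi$ be the symbol of $\cP$. By
\eqref{eq:cov}, the operator $-\frac12\sum_jN_j^2$ has the symbol
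\begin{equation}\label{eq:A}
 A(\xi)=\frac12\int(a_p\cdot\xi)^2\,\cP_\xi\cP_{\xi+p}\cP_\xi\,\mu(\dd p).
\end{equation}
The mean evolution $P_t=\E S_t$ therefore has the form
$\widehat{P_tU}(\xi_t)=P_t(\xi)\widehat U(\xi)$. Here $P_t(\xi)$ is the
propagator of \eqref{eq:amp} with $-\nu r_t^2-\rho^2A(\xi_t)$ added to its
matrix. Projecting the mild form of \eqref{eq:ito} onto the Wiener chaoses,
as in~\cite{LJR}, gives the orthogonal expansion $S_tU=\sum_dS^{(d)}_tU$ with
\[
 S^{(0)}_tU=P_tU,\qquad
 S^{(d)}_tU=-\rho\sum_j\int_0^tP_{t-t'}N_jS^{(d-1)}_{t'}U\,\dd W^j_{t'} .
\]

A \emph{path} with $d$ jumps starts at a frequency $\xi$, drifts with velocity
$(0,-k,0)$, where $k$ is its current first component, and jumps by $p^i$ at
times $t_1<\dots<t_d$. We denote it by $\xi(\cdot)$ and call the intervals
between jumps \emph{flights}. The path carries a vector $V(\cdot)$ with
$V(0)=\widehat U(\xi)$. This vector evolves by $P$ during each flight, and at
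each jump it is multiplied by the Leray symbol of the new frequency.

\begin{lemma}\label{lem:paths}
For every measurable weight $g\ge0$,
\[
 \E\int g\big|\widehat{S^{(d)}_tU}\big|^2\dd\xi
 =\int\!\dd\xi\int_{0<t_1<\dots<t_d<t}g(\xi(t))|V(t)|^2
 \prod_{i=1}^d\rho^2\big(a_{p^i}\cdot\xi(t_i)\big)^2\mu(\dd p^i)\dd t_i .
\]
\end{lemma}

\begin{proof}
For any matrix multiplier $Q$, formula \eqref{eq:cov} gives
\[
 \sum_j\int|Q\widehat{N_jf}|^2\dd\xi
 =\iint(a_p\cdot\xi)^2|Q(\xi+p)\cP_{\xi+p}\widehat f(\xi)|^2\mu(\dd p)\dd\xi .
\]
Apply this identity and the It\^o isometry $d$ times.
\end{proof}

Since $a_p\perp p$, the factor $a_p\cdot\xi$ has the same value before and
after a jump.

\section{From moment growth to almost-sure growth}\label{sec:criterion}

In this section, $S_t$ acts on a closed subsystem of the linearized
equations, and $\|\cdot\|_*$ is any Hilbert norm dominated by the $L^2$ norm.
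We assume that, for some $T>0$, $B\ge2$, $G\ge B^8$ and $d_0\ge1$, all
initial states satisfy
\begin{equation}\label{eq:E}
 \begin{aligned}
 \sup_{t\le T}\E\|S_tU\|_*^2&\le B^2G^2\|U\|_*^2,\\
 \E\|S_TU\|_*^2&\ge B^{-2}G^2\|U\|_*^2,\\
 \sum_{d>d_0}\E\|S^{(d)}_TU\|_*^2&\le B^{-6}G^2\|U\|_*^2 .
 \end{aligned}
\end{equation}
We use the inequality of Carbery and Wright~\cite[Theorem~8]{CW}. If $f$ is a
nonzero real polynomial of degree at most $n$ in finitely many independent
Gaussian variables, then
\begin{equation}\label{eq:CW}
 \Prob(|f|\le a\,\E|f|)\le Cn\,a^{1/n}\qquad(a>0),
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{lem:step}
Let $0<\gamma\le1/8$ and assume \eqref{eq:E} with $B\ge B_0(d_0,\gamma)$. For
$U\ne0$,
\begin{align}
 \Prob\big(\|S_TU\|_*\ge3B^{-2}G\|U\|_*\big)&\ge1-\gamma/2,\label{eq:up}\\
 \Prob\big(\|S_tU\|_*\ge B^2G\|U\|_*\big)&\le B^{-2}\le\gamma/4
 \qquad(t\le T).\label{eq:norecover}
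\end{align}
\end{lemma}

\begin{proof}
Normalize $\|U\|_*=1$ and let $f=\sum_{d\le d_0}S^{(d)}_TU$. By orthogonality,
$\E\|f\|_*^2\ge B^{-2}G^2/2$. The variable $\|f\|_*^2$ is an $L^1$ limit of
polynomials of degree $2d_0$, so \eqref{eq:CW} yields
\[
 \Prob(\|f\|_*\le4B^{-2}G)\le Cd_0(32B^{-2})^{1/(2d_0)} .
\]
By Chebyshev's inequality, $\|S_TU-f\|_*\ge B^{-2}G$ has probability at most
$B^{-2}$. This proves \eqref{eq:up}. Estimate \eqref{eq:norecover} follows
from the first line of \eqref{eq:E}.
\end{proof}

\begin{proposition}\label{prop:as}
Under the assumptions of Lemma~\ref{lem:step}, every $U\ne0$ satisfies
\[
 \liminf_{t\to\infty}\frac1t\log\|S_tU\|_*
 \ge\frac{(1-\gamma)\log G-4\log B}T\qquad\text{almost surely}.
\]
\end{proposition}

\begin{proof}
Set $\tau_0=0$ and $Z_n=\|S_{\tau_n}U\|_*$. Let $\tau_{n+1}$ be the smaller of
$\tau_n+T$ and the first time after $\tau_n$ at which the norm falls to
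$B^{-4}Z_n$. By continuity, the norm is at least $B^{-4}Z_n$ on
$[\tau_n,\tau_{n+1}]$.

Call step $n$ successful if no fall occurs and $Z_{n+1}\ge B^{-2}GZ_n$. By
\eqref{eq:up}, the norm at time $\tau_n+T$ is at least $B^{-2}GZ_n$ with
conditional probability at least $1-\gamma/2$. By \eqref{eq:norecover},
applied at $\tau_{n+1}$, the conditional probability that this happens after
a fall is at most $\gamma/4$. Hence step $n$ is successful with probability
at least $1-\gamma$, given $\cF_{\tau_n}$.

By the strong law for bounded martingale differences, successful steps have
lower density at least $1-\gamma$. Thus $\tau_n\to\infty$ and
\[
 \liminf_{n\to\infty}\frac{\log Z_n}n\ge(1-\gamma)\log(B^{-2}G)-4\gamma\log B
 \ge(1-\gamma)\log G-4\log B>0 .
\]
Since $\tau_n\le nT$, the claim follows.
\end{proof}

\section{Linear instability without stratification}\label{sec:linear}

In this section and the next, the assumptions of Theorem~\ref{thm:NS} hold,
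$\rho=K\nu\le\nu^{6/7}$, and $\nu$ is small. Constants depend only on $q$ and
$\eps$.

\subsection{The mean evolution}
We first identify the coupling from streaks to rolls.

\begin{lemma}\label{lem:coupling}
We have $0\le A(\xi)\le h^2/2$, and $A(\xi)$ differs from a nonnegative scalar
by a matrix of norm at most $C$. For $k=0$,
$\chi=(\ell/r)\,e_g\cdot Ae_v$. In particular, $|\chi|\le C$ and $K_c>0$. If
\eqref{eq:generic} holds, then $K_c<\infty$.
\end{lemma}

\begin{proof}
Write $\cP_{\xi+p}=I-n\otimes n$ with $n=(\xi+p)/|\xi+p|$. Then
$|\cP_\xi n|=|\xi\times n|/r=|p\times n|/r\le|p|/r$. Inserting this in
\eqref{eq:A} gives the first assertions. For $k=0$, we have
\[
 (a_p\cdot\xi)^2=\frac{\ell^2p_1^2}{|p_H|^2},\qquad
 (e_g\cdot n)(e_v\cdot n)=\frac{p_1(\ell p_2-\eta p_3)}{r|\xi+p|^2},
\]
which gives \eqref{eq:chi}. When $p_1\ne0$, we have $|\xi+p|\ge1$ and hence
$|\eta|/|\xi+p|\le1+|p|$. Since $\int|p|^4q<\infty$, dominated convergence
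gives
\[
 \lim_{\eta\to\pm\infty}\eta^3\chi(0,\eta,1)
 =\frac12\int\frac{p_1^3p_3}{|p_H|^2}\,q(p)\dd p .
\]
Under \eqref{eq:generic}, $\chi(0,\eta,1)$ is therefore positive for large
$\eta$ of one sign.
\end{proof}

For $k=0$, the generator of $P_t(\xi)$ in the variables $(v,b)$ is
\[
 -\nu r^2I-\begin{pmatrix}\rho^2A_{gg}&\rho^2A_{gv}\\
 \ell/r+\rho^2A_{gv}&\rho^2A_{vv}\end{pmatrix}.
\]
Its eigenvalues are
\[
 -\nu r^2-\frac{\rho^2}2\operatorname{tr}A
 \pm\Big(\rho^2\chi+\rho^4A_{gv}^2+\frac{\rho^4}4(A_{gg}-A_{vv})^2\Big)^{1/2}.
\]
They are real if $\chi\ge0$. By Lemma~\ref{lem:coupling}, their largest real
part $\lambda(\xi)$ satisfies
\begin{equation}\label{eq:eig}
 -C\rho^2r^2\le\lambda(\xi)-\big(\rho\sqrt{\chi_+(\xi)}-\nu r^2\big)\le C\rho^2 .
\end{equation}
We define
\[
 \lambda=\nu\Lambda(K),\qquad \kappa=\lambda+\nu^{1/100}(\nu+\rho),\qquad
 T_\nu=\nu^{-1/3},\qquad \omega(\xi)=\min\{1,(\nu r^2)^{-m}\}.
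\]
Note that $\kappa\ge\lambda\ge-\nu$.

\begin{lemma}\label{lem:mean}
For all $t\ge0$,
\[
 e^{-2\kappa t}|P_t(\xi)|^2\frac{\omega(\xi_t)}{\omega(\xi)}\le
 \begin{cases}
 C(1+t)^2\exp(-c\nu^{1.01}r^2t),&k=0,\\[2pt]
 C\min\{r,T_\nu\}^2\exp\big(-\frac\nu2\int_0^tr_{t'}^2\dd t'\big),&k\ne0 .
 \end{cases}
\]
\end{lemma}

\begin{proof}
For $k=0$, the generator differs from a scalar by a bounded matrix. Schur
triangularization gives $|P_t(\xi)|\le C(1+t)e^{\lambda(\xi)t}$. By
\eqref{eq:eig} and the definition of $\Lambda$,
\[
 \kappa-\lambda(\xi)\ge\max\{0,\nu r^2-C(\nu+\rho)\}
 +\tfrac12\nu^{1/100}(\nu+\rho)\ge c\nu^{1.01}r^2 .
\]

For $k\ne0$, put $I(t)=\nu\int_0^tr_{t'}^2\dd t'$ and
$f(t)=e^{I(t)/2}|P_t(\xi)|$. The scalar part of $A$ only adds damping. We
treat its bounded part by Duhamel's formula. Lemma~\ref{lem:kelvin}(a) and
\eqref{eq:char} give
\[
 f(t)\le C\min\{r,T_\nu\}
 +C\rho^2\int_0^t(1+t-t')e^{-\nu(t-t')^3/24}f(t')\dd t' .
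\]
The kernel has integral $O(\rho^2T_\nu^2)=o(1)$, so $f\le C\min\{r,T_\nu\}$.
Next, $e^{-2\kappa t-I(t)/4}\le e^{2\nu t-\nu t^3/48}\le C$. It remains to
check that $\omega(\xi_t)e^{-I(t)/4}\le C\omega(\xi)$. This is clear if
$\nu r^2\le1$. Otherwise \eqref{eq:char} gives $I(t)\ge t/4$ and
$\omega(\xi_t)\le(1+t)^{2m}\omega(\xi)$.
\end{proof}

\subsection{Upper bounds for the chaos expansion}

\begin{proposition}\label{prop:upper}
There is $C$ such that, for $\overline u=0$ and all $d,t\ge0$,
\[
 \E\|S^{(d)}_tu\|_*^2\le\nu^{-C+d/60}e^{2\kappa t}\|u\|_*^2 .
\]
\end{proposition}

\begin{proof}
We introduce the weight
\[
 w(\xi)=\omega(\xi)\big(\min\{r,T_\nu\}^2+\mathbf1_{k=0}T_\nu^4r^{-2}\big)
\]
and the positive operators
\begin{align*}
 \mathcal Jw(\xi)&=\int(a_p\cdot\xi)^2w(\xi+p)q(p)\dd p,\\
 \mathcal Kw(\xi)&=\rho^2\int_0^\infty e^{-2\kappa t}|P_t(\xi)|^2
 \mathcal Jw(\xi_t)\dd t .
\end{align*}
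We have $r^{-2m}\le\omega\le w\le\nu^{-C}r^{-2m}$. By Lemma~\ref{lem:mean},
$|P_t(\xi)|^2r_t^{-2m}\le\nu^{-C}e^{2\kappa t}w(\xi)$. Use this bound for the
last flight in Lemma~\ref{lem:paths}, and integrate the duration of every
other flight over $(0,\infty)$. This gives
\[
 \E\|S^{(d)}_tu\|_*^2\le\nu^{-C}e^{2\kappa t}
 \int\mathcal K^dw\,|\widehat u|^2\dd\xi .
\]
It therefore suffices to prove that $\mathcal Kw\le\nu^{1/60}w$.

We first claim that
\begin{equation}\label{eq:J}
 \mathcal Jw(\xi)\le C\omega(\xi)
 \big(r^2\min\{r,T_\nu\}^2+\mathbf1_{k\ne0}T_\nu^4\big).
\end{equation}
Write $\xi'=\xi+p$ and $r'=|\xi'|$. Then $|a_p\cdot\xi|\le\min\{r,r'\}$, and
$a_p\cdot\xi=0$ if $k=k'=0$. If $r'\ge r/2$ or $\nu r^2\le1$, then
$\omega(\xi')\le C\omega(\xi)$. Since
$\min\{r',T_\nu\}\le(1+|p|)\min\{r,T_\nu\}$, these jumps obey \eqref{eq:J}.
For the remaining jumps, $q(p)\le Cr^{-2s}=C\nu^mr^2\omega(\xi)$ and
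$r>T_\nu$. Moreover,
\[
 \int r'^2w(\xi')\dd\xi'\le C(T_\nu^2\nu^{-5/2}+T_\nu^4\nu^{-3/2})
 \le CT_\nu^2\nu^{-5/2}.
\]
Their contribution is at most $Cr^2T_\nu^2\omega(\xi)$, which proves
\eqref{eq:J}.

Now combine \eqref{eq:J} with Lemma~\ref{lem:mean}. For $k\ne0$, we use
$\int_0^\infty r_t^2e^{-I/2}\dd t\le2T_\nu^3$ and
$\int_0^\infty e^{-I/2}\dd t\le CT_\nu$ to obtain
$\mathcal Kw\le C\rho^2T_\nu^5w$. For $k=0$,
\[
 \mathcal Kw\le C\rho^2\nu^{-0.03}\omega\,r^2\min\{r,T_\nu\}^2
 \big(T_\nu^3r^{-2}+T_\nu^9r^{-6}\big)
 \le C\rho^2\nu^{-0.03}T_\nu^5\,w .
\]
Finally, $\rho^2T_\nu^5\le\nu^{1/21}$ and $1/21-0.03>1/60$.
\end{proof}

\subsection{Two jumps reach the unstable band}
The next lemma shows that no polarization can avoid the unstable direction.

\begin{lemma}\label{lem:span}
There is $c>0$ such that, for distinct $j_1,j_2\in\{0,1,2\}$, every unit
vector $\phi\in\R^3$ and every $V\in\mathbb C^3$,
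\[
 \sum_{j\in\{j_1,j_2\}}\int_0^1|\phi\cdot\cP_{(1,\eta',j)}V|^2\dd\eta'
 \ge c|V|^2 .
\]
\end{lemma}

\begin{proof}
Otherwise, by compactness, the left side vanishes for some $\phi$ and some
$V\ne0$, which we may take real. Then
$(\phi\cdot V)|\xi'|^2=(\phi\cdot\xi')(V\cdot\xi')$ on two segments. By
homogeneity, this quadratic identity holds on the two planes with normals
$(j_1,0,-1)$ and $(j_2,0,-1)$. Its right side has a nontrivial zero on each
plane, so $\phi\cdot V=0$. Hence each plane has $\phi$ or $V$ as a normal.
This is impossible, since the two normals are neither parallel nor
orthogonal.
\end{proof}

\begin{proposition}\label{prop:lower}
If $K>K_c$, $T\ge1$ and $\overline u=0$, then
\[
 \E\|S^{(2)}_Tu\|_*^2\ge\nu^Ce^{2(\lambda-\nu^{3/2})T}\|u\|_*^2 .
\]
\end{proposition}

\begin{proof}
The supremum $\Lambda(K)>0$ is attained at some $\xi_*=(0,\eta_*,\ell_*)$,
with $|\xi_*|^2\le CK$ and $\chi(\xi_*)\ge K^{-2}$. Let
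$\mathcal I=\{(0,\eta,\ell_*):|\eta-\eta_*|\le\nu^2\}$. Differentiating
\eqref{eq:A} gives $|\partial_\eta\chi|\le Cr^2$. Since $K\le\nu^{-1/7}$, it
follows from \eqref{eq:eig} that $\chi>0$ and
$\lambda(\cdot)\ge\lambda-\nu^{3/2}$ on $\mathcal I$. For $\xi''\in\mathcal I$,
let $\phi\perp\xi''$ be a real unit left eigenvector for $\lambda(\xi'')$.
Then
\begin{equation}\label{eq:left}
 |P_t(\xi'')\cP_{\xi''}V|\ge e^{(\lambda-\nu^{3/2})t}|\phi\cdot V|
 \qquad(V\in\mathbb C^3).
\end{equation}

Fix an initial frequency $\xi$. In Lemma~\ref{lem:paths} we keep only the
following paths. The first flight lasts at most $c/r^2$. At its end the
frequency has size at most $2r$, and the vector $V_1$ satisfies
$|V_1|\ge|\widehat u(\xi)|/2$.

The first jump goes to $\xi'=(1,\eta',j)$, with $\eta'\in[0,1]$ and
$j\in\{0,1,2\}$. For this jump,
$(a_p\cdot\xi)^2=(\ell-jk)^2/|\xi_H-\xi'_H|^2$. Since
$|\ell-jk|+|\ell-j'k|\ge ch$ for $j\ne j'$, at least two values of $j$ satisfy
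$(a_p\cdot\xi)^2q(p)\ge cr^{-2s}$. We keep two such values.

The second flight lasts at most $\nu$, and it ends with the vector
$V_2=\cP_{\xi'}V_1+O(\nu|V_1|)$. The second jump goes to
$\xi''\in\mathcal I$. Since $k'=1$ and $\ell_*\ne0$, its density
$(a_p\cdot\xi')^2q(p)$ is at least $\nu^C$.

Apply \eqref{eq:left} to the last flight. For each $\xi''$,
Lemma~\ref{lem:span} gives
$\sum_j\int_0^1|\phi\cdot V_2|^2\dd\eta'\ge c|V_1|^2$. The first flight and
the first jump contribute $cr^{-2-2s}=cr^{-2m}$. All other factors are
bounded below by fixed powers of $\nu$. Integration in $\xi$ completes the
proof.
\end{proof}

\subsection{The Lyapunov exponent}
Since $1\le\nu r^2+(\nu r^2)^{-m}$, the balance \eqref{eq:energy} implies,
for linear and nonlinear solutions,
\begin{equation}\label{eq:weakenergy}
 \frac{\dd}{\dd t}\|u\|^2+\nu\|\nabla u\|^2\le\nu^{-m}\|\widetilde u\|_*^2 .
\end{equation}

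\begin{proof}[Proof of Theorem~\ref{thm:NS}\textup{(ii)}]
Testing the definition of $\Lambda$ at one frequency with
$r^2\le(1+\eps/2)K_c\sqrt{\chi_+}$ gives $\Lambda(K)\ge cK$. Since $\chi$ is
bounded, $c\rho\le\lambda\le C\rho$. In particular,
$\kappa-\lambda+\nu^{3/2}\le C\nu^{1/100}\lambda$. Set
\begin{equation}\label{eq:parameters}
 B=\nu^{-C_1},\qquad G=B^{8/\eps},\qquad T=\lambda^{-1}\log G,\qquad
 \gamma=\eps/8 .
\end{equation}
Then $1\le T\le\nu^{-2}$ and $(\kappa-\lambda+\nu^{3/2})T\to0$ as $\nu\to0$.
Propositions~\ref{prop:upper} and~\ref{prop:lower} give \eqref{eq:E} if we
choose first $C_1$ and then $d_0$ large, independently of $\nu$ and $K$. For
small $\nu$ we have $B\ge B_0(d_0,\gamma)$. Proposition~\ref{prop:as}, applied
to $\widetilde u_\ini$, gives the lower rate
$(1-\eps/8-\eps/2)\lambda\ge(1-\eps)\lambda$.

By Proposition~\ref{prop:upper},
$\int_0^\infty e^{-2(1+\eps)\lambda t}\|S_t\widetilde u_\ini\|_*^2\dd t$ has
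finite expectation. The upper rate now follows from \eqref{eq:weakenergy}.
\end{proof}

\section{The nonlinear transition}\label{sec:nonlinear}

Fix $M>0$. We switch off the nonlinearity at $\tau^M$ and continue the
solution linearly. The resulting global process, still denoted by $u$,
satisfies \eqref{eq:weakenergy}. It also satisfies \eqref{eq:duhamel} with
$F=-\mathbf1_{t<\tau^M}\cP\diver(u\otimes u)$. Since
$\int r^{2-2m}\dd\xi<\infty$,
\begin{equation}\label{eq:F}
 \|\widetilde F\|_*
 \le C\mathbf1_{t<\tau^M}\|u\otimes u-\overline u\otimes\overline u\|_{L^1}
 \le C\mathbf1_{t<\tau^M}\|u\|\,\|\widetilde u\| .
\end{equation}

\subsection{Escape from a fixed neighbourhood}
We use the parameters \eqref{eq:parameters}. Set $\tau_0=0$ and
$Z_n=\|\widetilde u(\tau_n)\|_*$. Let $\tau_{n+1}$ be the smaller of
$\tau_n+T$ and the first time after $\tau_n$ at which $\|\widetilde u\|_*$
leaves $(B^{-4}Z_n,B^4Z_n)$. By \eqref{eq:weakenergy} and \eqref{eq:F}, on
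$[\tau_n,\tau_{n+1}]$ we have
\[
 \|\widetilde F\|_*\le
 E_n:=C\Big(\|u_\ini\|^2+\nu^{-m}TB^8\sum_{i\le n}Z_i^2\Big).
\]
We call step $n$ \emph{regular} if $TE_n\le B^{-4}Z_n$. This event belongs to
$\cF_{\tau_n}$.

\begin{lemma}\label{lem:regular}
If step $n$ is regular, then $\Prob(Z_{n+1}=B^4Z_n\mid\cF_{\tau_n})\ge7/8$.
\end{lemma}

\begin{proof}
Let $V=S_{\tau_{n+1},\tau_n+T}\widetilde u(\tau_{n+1})$. By
\eqref{eq:duhamel}, Minkowski's inequality and \eqref{eq:E},
\[
 \E\big[\|V-S_{\tau_n,\tau_n+T}\widetilde u(\tau_n)\|_*^2
 \bigm|\cF_{\tau_n}\big]^{1/2}\le TBGE_n\le B^{-3}GZ_n .
\]
Chebyshev's inequality and \eqref{eq:up} show that
$\|V\|_*\ge2B^{-2}GZ_n$ with conditional probability at least $1-3\gamma/4$.
On this event one of the two barriers is reached, since otherwise
$\|V\|_*\le B^4Z_n$. By \eqref{eq:norecover}, the part of the event on which
the lower barrier is reached has conditional probability at most $\gamma/4$.
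\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}\textup{(iii)}]
Let $J=J_0+2\log_2(4/\zeta)$, where the constant $J_0$ is fixed below. It
suffices to prove the claim with $\delta=B^{-4J}$. Write $Z_n=B^{4x_n}$, so
that $|x_{n+1}-x_n|\le1$. Let $n_*$ be the first index $n$ for which
$x_n\ge-J$ or step $n$ is not regular. On $\{n<n_*\}$,
Lemma~\ref{lem:regular} gives
\[
 \E[2^{x_n-x_{n+1}+1/2}\mid\cF_{\tau_n}]
 \le\tfrac78\,2^{-1/2}+\tfrac18\,2^{3/2}\le1,\qquad
 \E[2^{x_{n+1}-x_n}\mid\cF_{\tau_n}]\ge\tfrac74 .
\]
By the first inequality, $2^{n/2-x_n}$ stopped at $n_*$ is a nonnegative
supermartingale. It is almost surely bounded, so $n_*<\infty$. On
$\{i<n_*\}$, the maximal inequality gives
\begin{equation}\label{eq:drawdown}
 \Prob\Big(x_{n_*}\le x_i+\frac{n_*-i}2-a\Bigm|\cF_{\tau_i}\Big)\le2^{-a}
 \qquad(a>0).
\end{equation}
The second inequality, summed over $n<n_*$, gives
$\frac34\E\sum_{i<n_*}2^{x_i}\le2^{1-J}$.

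Apply \eqref{eq:drawdown} with $a=-x_i-J/2$ for each $i<n_*$, and once more
with $i=0$ and $a=J/2$. Outside an event of probability
$4\cdot2^{-J/2}\le\zeta$, we obtain
\[
 Z_i^2\le B^{-2J-2(n_*-i)}Z_{n_*}\quad(i<n_*),\qquad Z_0\le B^{2J}Z_{n_*}.
\]
Suppose in addition that $x_{n_*}<-J$. Then the first bound also holds for
$i=n_*$. Together with \eqref{eq:data}, this gives
\[
 E_{n_*}\le CB^{-2J}(1+2\nu^{-m}TB^8)Z_{n_*}.
\]
The quantities $T$ and $\nu^{-m}$ are bounded by fixed powers of $B$. For
$J_0$ large, step $n_*$ is therefore regular, which contradicts the
definition of $n_*$. Hence $\|u(\tau_{n_*})\|\ge Z_{n_*}\ge\delta$ with
probability at least $1-\zeta$.

On $\{\tau^M=\infty\}$, the modified process is the true solution. Thus, with
probability at least $1-\zeta$, either $\tau^M<\infty$ or the true solution
reaches $L^2$ norm $\delta$. Letting $M\to\infty$ completes the proof.
\end{proof}

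\subsection{Stability below the critical amplitude}

\begin{proof}[Proof of Theorem~\ref{thm:NS}\textup{(i)}]
Here $\Lambda(K)\le-\eps$, so $2\kappa\le-\eps\nu$ for small $\nu$.
Proposition~\ref{prop:upper} gives
$\E\|S_t\widetilde u_\ini\|_*^2\le\nu^{-C}e^{-\eps\nu t}\|\widetilde u_\ini\|_*^2$.
The linear estimate follows from \eqref{eq:weakenergy} and
$\|\widetilde u\|\le\|\nabla\widetilde u\|$.

For the nonlinear statement, take $M=\delta$ small and allow constants
$C_\nu$ to depend on $\nu$. Formula \eqref{eq:duhamel}, estimate \eqref{eq:F}
and Young's convolution inequality give
\[
 \E\int_0^t\|\widetilde u\|_*^2\dd t'
 \le C_\nu\|u_\ini\|^2+C_\nu\delta^2\,\E\int_0^t\|\nabla u\|^2\dd t' .
\]
If $\delta$ is small, \eqref{eq:weakenergy} absorbs the last term. Hence
\[
 \E\sup_t\|u\|^2+\E\int_0^\infty\|\nabla u\|^2\dd t\le C_\nu\|u_\ini\|^2 .
\]
Before $\tau^\delta$, the drift of $\|\nabla u\|^2$ is at most
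\[
 -2\nu\|\Delta u\|^2+C\|\nabla u\|^2+C(\rho^2+\delta)\|\nabla u\|_{H^1}^2
 \le C\|\nabla u\|^2 .
\]
Therefore $\E\|u(t\wedge\tau^\delta)\|_{H^1}^2\le C_\nu\|u_\ini\|_{H^1}^2$ for
all $t$, and $\Prob(\tau^\delta<\infty)\le C_\nu\delta^{-2}\|u_\ini\|_{H^1}^2$.
\end{proof}

\section{Stratified flow}\label{sec:strat}

\subsection{Reduction to one horizontal mode}
Take the noise \eqref{eq:shear}. It is homogeneous, with $a_p=e_z$ and
$\mu=\sum_nq_n\delta_{(0,nL,0)}$. A jump from $\eta$ to $\eta'$ preserves
$(k,\ell)$, $b$ and $\widehat\theta$. It multiplies $v$ by
\begin{equation}\label{eq:cos}
 e_g(\eta)\cdot e_g(\eta')=\frac{h^2+\eta\eta'}{rr'} .
\end{equation}
By \eqref{eq:amp}, the wave amplitude $\psi=(v,\widehat\theta)$ of each
horizontal mode therefore solves a closed linear equation, and
Lemma~\ref{lem:paths} applies to it. Put $\varkappa=1$ if $\beta>0$. If
$\beta=0$, put $\varkappa=2$ and $\psi=v$.

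Let $T=33$, and let $R_0$ be a large absolute constant. All constants $c,C$
in the proof of part (i) are independent of $R_0$. Put $\Gamma=\log R_0$ if
$\varkappa=1$ and $\Gamma=R_0$ if $\varkappa=2$, and define
\[
 K_1=R_0\Gamma^{-1/(2T)},\qquad L_0=2R_0,\qquad
 (k,\ell)=(1,\lfloor L/R_0\rfloor).
\]
Then $R=L/h\in[R_0/2,2R_0]$, and $\beta h\ge1$ when $\beta>0$.

We use the variable $X=\eta/L$ and measure time in units of $L$. A path then
drifts with velocity $-1$ and jumps by $n$ at rate $\alpha q_n$, where
\[
 \alpha=\rho^2\ell^2L\in\big[\tfrac14\Gamma^{-1/T},\Gamma^{-1/T}\big].
\]
Set $\nu_1=\nu L^3\le1$, $\varrho(X)=(X^2+R^{-2})^{1/2}$ and
$\varrho_1=\min\{\varrho,1\}$. Then
\begin{equation}\label{eq:Gamma}
 c\Gamma\le\int_{1/R}^{1/2}\varrho^{-\varkappa}\dd X
 \le\int_{-1}^1\varrho^{-\varkappa}\dd X\le C\Gamma .
\end{equation}
By Lemma~\ref{lem:kelvin}, the noiseless wave propagator is a scalar times a
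matrix that is bounded together with its inverse. The It\^o correction has
norm at most $\alpha\le1$. Gronwall's inequality gives, for $t\le T$,
\begin{equation}\label{eq:flight}
 |P_t(X)\psi|^2\asymp\Big(\frac{\varrho(X)}{\varrho(X-t)}\Big)^\varkappa
 \exp\Big(-2\nu_1\int_0^t\varrho(X-t')^2\dd t'\Big)|\psi|^2 .
\end{equation}
In this section we use the norm
\[
 \|\psi\|_*^2=\int_\R w(X)|\psi(X)|^2\dd X,\qquad
 w(X)=\frac{\varrho_1(X)^\varkappa}{\av X^8(1+\nu_1X^2)} .
\]

\subsection{Moment estimates for the Orr cycle}

\begin{lemma}\label{lem:orr-upper}
For $t\le T$ and $d\ge0$,
$\E\|S^{(d)}_t\psi\|_*^2\le C(C\alpha)^d\,\Gamma^{T+1}\|\psi\|_*^2$.
\end{lemma}

\begin{proof}
Let $Q_d(t,X)$ be the inner integral in Lemma~\ref{lem:paths}, with $g=w$,
maximized over unit initial vectors at $X$. We first prove that
\begin{equation}\label{eq:Qd}
 Q_d(t,X)\le C(C\alpha)^d\,\Gamma^{T+1}\varrho_1(X)^\varkappa\av X^{-8}.
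\end{equation}
By \eqref{eq:flight}, a path $X(\cdot)$ with $d$ jumps satisfies
\[
 |V(t)|^2\le C^{d+1}
 \exp\Big(\varkappa\int_0^t\frac{X(t')}{\varrho(X(t'))^2}\dd t'\Big).
\]
Extend the path by drift at both ends, for times less than one, until it
reaches $\Z+\frac12$. This multiplies the exponential by a factor comparable
to $\varrho_1(X(t))^\varkappa/\varrho_1(X)^\varkappa$. The extended time
interval consists of at most $T+1$ unit windows, centred at points
$t_*\in X+\Z$.

In such a window, $X(t')=t_*-t'+n(t')$ with $n(t')\in\Z$. The integrand is at
most $2$ when $n(t')\ne0$. Let $a$ be the distance from $t_*$ to the nearest
jump time, capped at $1/2$. On $|t'-t_*|<a$, the integer $n$ is constant. If
it is zero, the integral over this interval vanishes by oddness. Hence the
integral over the window is at most
$2+\int_a^{1/2}Y\varrho(Y)^{-2}\dd Y$, and the window contributes a factor at
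most $C\varrho(a)^{-\varkappa}$.

Each window thus contributes either a constant or a singular factor in one
jump time, and distinct windows involve distinct jumps. There are at most
$(d+1)^{T+1}$ such assignments. By \eqref{eq:Gamma}, integration over the
jump times gives at most $C^{d+1}\Gamma^{T+1}$, uniformly in the jump sizes.
We sum over the sizes using $\sum_nq_n\av{Y+n}^{-8}\le C\av Y^{-8}$. This
proves \eqref{eq:Qd}.

It remains to gain the factor $(1+\nu_1X^2)^{-1}$, which matters only for
$|X|>2T$. In that case the first flight contributes at most
$Ce^{-\nu_1X^2t_1/2}$. For $d\ge1$, apply \eqref{eq:Qd} to the part of the
path after the first jump, and then integrate in $t_1$. For $d=0$, use
$w(X-t)\le Cw(X)$.
\end{proof}

\begin{lemma}\label{lem:orr-lower}
We have $\E\|S_T\psi\|_*^2\ge c\,\Gamma^{T-3}\|\psi\|_*^2$.
\end{lemma}

\begin{proof}
We keep the following paths with $T-1$ jumps. The first jump occurs at a time
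$t_1\le(1+\nu_1X^2)^{-1}$ with $|X-t_1|\ge1/20$. These times fill at least
half of that interval. By \eqref{eq:flight}, the first flight contributes at
least $c\varrho_1(X)^\varkappa$. The jump lands at the point $X'\in[1,2)$ of
$X-t_1+\Z$, and its rate is at least $c\alpha\av X^{-8}$. After integration in
$t_1$, these factors give $c\alpha w(X)$.

Next, for $j=1,\dots,T-2$, the path drifts to a point $X_j\in[1/R,1/2]$ and
jumps by $+1$. This jump occurs at time $t_1+X'+j-1-X_j<T$. By
\eqref{eq:flight} and \eqref{eq:Gamma}, each cycle contributes at least
$c\alpha\Gamma$.

At all these jumps, the factor \eqref{eq:cos} has modulus at least $1/2$ when
$R_0$ is large. The last flight starts in $[1,2)$, so together with the
terminal weight $w$ it contributes at least $c$. The total is at least
$c\alpha^{T-1}\Gamma^{T-2}w(X)\ge c\Gamma^{T-3}w(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
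Recall that $T=33$ and $\alpha\le\Gamma^{-1/T}$. For large $R_0$,
Lemmas~\ref{lem:orr-upper} and~\ref{lem:orr-lower} give \eqref{eq:E} with
$B=\Gamma^2$, $G=\Gamma^{16}$ and $d_0=15T$. Proposition~\ref{prop:as} with
$\gamma=1/8$ gives the almost-sure growth rate $6T^{-1}\log\Gamma\ge1$ for
every $\psi\ne0$. In the original time this rate is at least $1/L$. The
exceptional subspace consists of the data whose wave amplitude vanishes on
the mode $(1,\ell)$.
\end{proof}

\subsection{Stability for smaller amplitudes}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Let $U=S_t\widetilde U_\ini$. Along a characteristic, let $D(t,t')$ be the
norm of the symbol of $e^{(t-t')(\mathcal L+\nu/8)}$. By
Lemma~\ref{lem:kelvin}(b),
\[
 D(t,t')\le C_\beta(r_{t'}/h)^{1/2}
 \exp\Big(-\frac\nu2\int_{t'}^tr_a^2\dd a\Big).
\]
Hence both $h^2D$ and $h^2D^2$ are at most
$C_\beta r_{t'}^2\exp(-\frac\nu2\int_{t'}^tr_a^2\dd a)$. The integral of this
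kernel in $t'$ is at most $C_\beta/\nu$. By \eqref{eq:char}, so is its
integral in $t$.

Write \eqref{eq:ito}, with $F=0$, in mild form with respect to $\mathcal L$.
The term $\sum_jN_j^2U$ is the projected horizontal divergence of a flux whose
$L^2$ norm is at most $\|\nabla_HU\|$. We estimate it by Schur's test, and
the stochastic integral by the It\^o isometry. For each finite $t$, the
quantity $Y=\E\int_0^te^{\nu t'/4}\|\nabla_HU\|^2\dd t'$ is finite and
satisfies
\[
 Y\le C_\beta\nu^{-1}\|U_\ini\|^2
 +C_\beta\big(\rho^4\nu^{-2}+\rho^2\nu^{-1}\big)Y .
\]
If $c_\beta$ is small, then $Y\le C_\beta\nu^{-1}\|U_\ini\|^2$ uniformly in
$t$. By \eqref{eq:energy},
$\frac{\dd}{\dd t}(e^{\nu t/4}\|U\|^2)\le e^{\nu t/4}\|\nabla_HU\|^2$.
Integration in time completes the proof.
\end{proof}

\end{document}
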